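\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof that there is no Efimov effect for four or more particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the Hamiltonian of $N\geq 4$ particles in $\R^3$ with $\sigma_{ess}(H)=[0,\infty)$. Gridnev proved that $H$ has finitely many negative eigenvalues if no subsystem of $N-2$ or fewer particles is at critical coupling. We give a short and elementary proof, which also enlarges the class of pair potentials from $L^1\cap L^3$ to $L^{3/2}$. The zero energy states of the subsystems, on which the earlier proofs rest, are neither constructed nor estimated. Instead we rescale the Hamiltonian on a large spherical shell. The theorem then comes down to the fact that the configurations where $N-1$ particles coincide have codimension $3N-6>4$.
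\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Three particles with short--range forces can have infinitely many bound states although no pair is bound. This effect, found by Efimov \cite{efimov} and proved by Yafaev \cite{yafaev}, occurs when at least two pairs have a zero energy resonance. Amado and Greenwood \cite{amado} argued that for $N\geq4$ the subsystems of $N-1$ particles cannot produce such an effect. Gridnev \cite{gridnev} turned this into a theorem for pair potentials in $L^1\cap L^3$. His proof applies the Birman--Schwinger principle $N$ times and requires uniform estimates on the near--threshold eigenfunctions of the subsystems.

The simplest proof known to us is the variational one of Barth, Bitter and Vugalter \cite{bbv}, who assume a pointwise decay of the potentials. They show by an Agmon--type argument that a virtual level of $N-1$ particles is a simple eigenvalue. They bound the decay of the eigenfunction and prove that the energy is coercive on a complement of it. These facts are then combined with the localization method of Vugal'ter and Zhislin \cite{vz}. In both proofs, therefore, much of the work goes into the zero energy states of the subsystems.

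The proof below does without these states. All it uses about a subsystem of $N-1$ particles is that its Hamiltonian is non--negative. It suffices to show that $H\geq\frac19|x|^{-2}$ on large spherical shells of a fixed shape. If this fails, we scale the shells to a fixed size and look at their Dirichlet ground states. In the limit the potentials disappear, except possibly on the set $\Sigma$ where $N-1$ particles coincide. One explicit test function shows that the ground states tend to zero away from $\Sigma$, because $\Sigma$ is too thin to carry a square integrable singularity. They cannot concentrate on $\Sigma$ either, because of Hardy's inequality for the remaining particle. This contradicts their normalization.

Several ingredients are borrowed. Reducing the finiteness of the discrete spectrum to an inequality at infinity goes back to Zhislin \cite{zhislin}, and logarithmic cutoffs are used for this purpose in \cite{vz,bbv}. Lemma~\ref{lem:clusters} is essentially the easy half of the HVZ theorem \cite{cfks}. The cutoff argument near $\Sigma$ is the classical one showing that the Laplacian stays essentially self--adjoint after a submanifold of codimension at least four is removed; see \cite{svendsen}, and \cite{gh} for a related use in zero--range limits. On the physical level, Nishida and Tan \cite{nt} explain the absence of the three--body effect in four dimensions by the triviality of the resonant zero--range interaction. What is new here, as far as we know, is the scaling argument on shells, which makes the threshold analysis of the subsystems unnecessary.

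In Sec.~\ref{sec:criterion} we reduce the problem to shells. The main theorem is stated in Sec.~\ref{sec:main}. Sec.~\ref{sec:bounds} contains two local lower bounds, and Sec.~\ref{sec:proof} completes the proof. The Appendix is not needed for the main theorem. It derives by the same method the alternative formulation given in \cite{gridnev}.

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_p$ for the $L^p$ norm and $\ind_A$ for the indicator function of $A$. The Sobolev spaces are denoted by $\Hs$ and $\Hs_0$, and functions in $\Hs_0$ are extended by zero. Operator inequalities are meant in the sense of forms, and $C$ is a constant that may change from line to line. Apart from basic spectral theory we use three facts \cite{ll,cfks}. The first is Rellich's theorem: a bounded sequence in $\Hs(\R^n)$ has a subsequence converging in $L^2$ on bounded sets. The other two are the inequalities of Sobolev and Hardy,
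\begin{equation*}
\|g\|_6\leq C\|\nabla g\|,\qquad \tfrac14\bigl\||y|^{-1}g\bigr\|^2\leq\|\nabla g\|^2\qquad (g\in\Hs(\R^3)).
\end{equation*}

\section{A Criterion for the Finiteness of the Discrete Spectrum}\label{sec:criterion}

Take $N\geq3$ particles with masses $m_i>0$ and positions $r_i\in\R^3$. We equip the configuration space
\begin{equation*}
X:=\Bigl\{x=(r_1,\ldots,r_N)\ \Big|\ \sum_i m_ir_i=0\Bigr\},\qquad \dim X=3N-3,
\end{equation*}
with the norm $|x|^2=2\sum_i m_i|r_i|^2$. The kinetic energy without the center of mass is then $H_0=-\Delta$ on $L^2(X)$. The Hamiltonian is
\begin{equation}\label{H}
H=H_0+V,\qquad V=\sum_{i<k}v_{ik}(r_i-r_k),\qquad v_{ik}\in L^{3/2}(\R^3)\ \text{real}.
\end{equation}

Let $Y\subset X$ be a three--dimensional subspace on which the map $x\mapsto r_i-r_k$ is injective. Every pair has such a subspace. The inequalities of H\"older and Sobolev, applied on each translate of $Y$, give
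\begin{equation}\label{slice}
\int|w(r_i-r_k)|\,|f|^2\,dx\leq C\|w\|_{3/2}\|\nabla_Yf\|^2\qquad(f\in\Hs(X)).
\end{equation}
Here $\nabla_Y$ is the gradient along $Y$, and $C$ depends only on $Y$ and the masses. Each $v_{ik}$ is the sum of a bounded function and a function of arbitrarily small $L^{3/2}$ norm. So $V$ is form bounded with relative bound zero, and $H$ is defined by the closed form
\begin{equation*}
h[f]=h(f,f):=\|\nabla f\|^2+\int V|f|^2\,dx\qquad(f\in\Hs(X)).
\end{equation*}
For a bounded real Lipschitz function $\chi$ the product rule gives the IMS identity
\begin{equation}\label{ims}
h[\chi f]=\operatorname{Re}h(\chi^2f,f)+\|f\nabla\chi\|^2 ,
\end{equation}
which holds for any other potential as well.

Throughout the paper
\begin{equation*}
\Omega:=\{x\in X\mid 1<|x|<e^{3\pi}\},\qquad s(x):=\ind_\Omega(x)\sin\bigl(\tfrac13\log|x|\bigr).
\end{equation*}
The function $s$ is Lipschitz on $X$ and positive in $\Omega$.

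\begin{theorem}\label{th:criterion}
Suppose that for all sufficiently large $R$
\begin{equation}\label{shell}
h[f]\geq\tfrac19\bigl\||x|^{-1}f\bigr\|^2\qquad(f\in\Hs_0(R\Omega)).
\end{equation}
Then the spectral subspace of $H$ for $(-\infty,0)$ is finite--dimensional.
\end{theorem}

\begin{proof}
Let (\ref{shell}) hold for $R\geq R_0$ and put $R_k:=R_0e^{3\pi k/2}$. Set $\chi_k(x):=s(x/R_k)$ for $k\geq1$. Let $\chi_0(x)$ be $1$ for $|x|\leq R_1$ and $s(x/R_0)$ for $|x|>R_1$. On $R_k<|x|<R_{k+1}$, $k\geq1$, the only non--zero functions are $\chi_{k-1}=\cos t$ and $\chi_k=\sin t$, where $t=\frac13\log(|x|/R_k)$. Hence
\begin{equation*}
\sum_{k\geq0}\chi_k^2=1,\qquad\sum_{k\geq0}|\nabla\chi_k|^2=W:=\tfrac19|x|^{-2}\ind_{\{|x|>R_1\}}\quad\text{a.e.}
\end{equation*}
Summing (\ref{ims}) over $k$ we get
\begin{equation}\label{sum}
h[f]=\sum_{k\geq0}\Bigl\{h[\chi_kf]-\int W|\chi_kf|^2\,dx\Bigr\}.
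\end{equation}
The terms with $k\geq1$ are non--negative by (\ref{shell}). The term with $k=0$ is at least $\frac12\|\nabla(\chi_0f)\|^2-C\|\chi_0f\|^2$. This is non--negative if $\chi_0f$ is orthogonal to the finitely many Dirichlet eigenfunctions of $-\Delta$ in the ball $|x|<R_2$ with eigenvalues below $2C$. Thus $h\geq0$ on a subspace of finite codimension.
\end{proof}

\section{Main Result and Discussion}\label{sec:main}

For a subsystem $S\subset\{1,\ldots,N\}$ let $V_S$ be the sum of the $v_{ik}$ with $i,k\in S$. Following \cite{gridnev2}, we say that $S$ is at \emph{critical coupling} if $H_0+\lambda V_S\geq0$ holds for $\lambda=1$ and for no $\lambda>1$. Our assumption is
\begin{itemize}
\item[R1] $\sigma_{ess}(H)=[0,\infty)$, and for some $\omega>0$ one has $H_0+(1+\omega)V_S\geq0$ whenever $S$ consists of $N-2$ particles.
\end{itemize}

\begin{theorem}\label{th:main}
Let $N\geq4$ and let $H$ in (\ref{H}) satisfy R1. Then $H$ has finitely many negative eigenvalues, counted with multiplicity.
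\end{theorem}

This contains the main theorem of \cite{gridnev}. There the potentials lie in $L^1\cap L^3\subset L^{3/2}$, and the inequality in R1 is written as $H_0+V_S^+-(1+\omega)V_S^-\geq0$, where $V_S^\pm$ are the sums of the positive and negative parts of the pair potentials. Adding $\omega V_S^+\geq0$ gives our form of R1. The class $L^{3/2}$ also contains every locally square integrable potential that is $O(|r|^{-2-\delta})$ at infinity for some $\delta>0$.

For $N=4$ the second part of R1 only excludes pairs at critical coupling. In \cite{gridnev} the Amado--Greenwood statement for four identical particles is deduced by noting that a critical pair would bind three particles through the Efimov effect. We have nothing to change in that deduction.

The result is also stated in \cite{gridnev} in terms of zero energy bound states. This version extends to $L^{3/2}$ as well and is proved in the Appendix.

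\begin{theorem}\label{th:variant}
Let $N\geq4$ and let $H$ in (\ref{H}) satisfy $\sigma_{ess}(H)=[0,\infty)$. Assume that no pair is at critical coupling. Assume also that zero is not an eigenvalue of the Hamiltonian of any subsystem of at most $N-2$ particles, taken without its center of mass. Then $H$ has finitely many negative eigenvalues.
\end{theorem}

\section{Lower Bounds for the Scaled Hamiltonian}\label{sec:bounds}

Let $\Sigma_j\subset X$ be the three--dimensional subspace on which all particles other than $j$ coincide, and let $\Sigma:=\bigcup_j\Sigma_j$. A configuration $z\in X$ divides the particles into \emph{clusters}, two particles being in the same cluster if their positions are equal. We denote by $U_z$ the sum of $V_S$ over the clusters $S$ of $z$. If $z\notin\Sigma$, every cluster has at most $N-2$ particles.

\begin{lemma}\label{lem:clusters}
(a) If $\sigma_{ess}(H)\subset[0,\infty)$, then $H_0+V_S\geq0$ for every proper subsystem $S$.
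(b) If R1 holds, then $H_0+(1+\omega)U_z\geq0$ for every $z\notin\Sigma$.
\end{lemma}

\begin{proof}
(a) Choose $a\in X$ whose clusters are $S$ and single particles, so that $a\neq0$. For $f\in C_0^\infty(X)$ put $f_t:=f(\cdot-ta)$ and let $t\to\infty$. The kinetic energy of $f_t$ and its potential energy inside $S$ do not depend on $t$. The contribution of every other pair tends to zero by (\ref{slice}), since $|r_i-r_k|\to\infty$ on $\supp f_t$. Hence $h[f_t]\to(f,(H_0+V_S)f)$. This limit is non--negative, because $f_t\to0$ weakly and the negative part of $H$ is compact.

(b) Let $S$ have at most $N-2$ particles, and take $S'\supset S$ with exactly $N-2$ particles. The same translations, applied to $H_0+(1+\omega)V_{S'}\geq0$, give $H_0+(1+\omega)V_S\geq0$. Adding or removing a free motion in independent variables does not change the bottom of the spectrum. So the last inequality is equivalent to
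\begin{equation*}
-\sum_{i\in S}(2m_i)^{-1}\Delta_{r_i}+(1+\omega)V_S\geq0\quad\text{on }L^2(\R^{3N}).
\end{equation*}
We sum this over the clusters of $z$ and remove the center of mass.
\end{proof}

We now scale the potentials by $v^R(r):=R^2v(Rr)$, and write $V^R$, $V_S^R$, $U_z^R$ and $h_R$ for the corresponding objects. By dilation, the inequalities of Lemma~\ref{lem:clusters} hold for the scaled potentials too. For $v\in L^{3/2}(\R^3)$ and $\delta>0$,
\begin{equation}\label{tail}
\|v^R\|_{3/2}=\|v\|_{3/2},\qquad
\bigl\|\ind_{\{|r|>\delta\}}v^R\bigr\|_{3/2}=\bigl\|\ind_{\{|r|>R\delta\}}v\bigr\|_{3/2}\to0\quad(R\to\infty).
\end{equation}
By H\"older's inequality, $\int_{|r|<L}|v^R|\,dr\leq C\delta\|v\|_{3/2}+CL\|\ind_{\{|r|>\delta\}}v^R\|_{3/2}$ for all $L,\delta>0$. Letting $R\to\infty$ and then $\delta\to0$, we see that $v^R\to0$ in $L^1_{loc}(\R^3)$. Therefore
\begin{equation}\label{L1}
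\int_\Omega|V^R|\,dx\to0\qquad(R\to\infty).
\end{equation}

Let $G_j:=\{x\in X\mid r_i\neq r_j\text{ for all }i\neq j\}$. This set is open, and $G_j\cap\Sigma=\Sigma_j\setminus\{0\}$.

\begin{lemma}\label{lem:local}
Suppose that R1 holds.

(a) Every $z\notin\Sigma$ is the center of a ball $B$ such that, for all large $R$ and all $f\in\Hs(X)$ supported in $B$,
\begin{equation*}
h_R[f]\geq\frac{\omega}{2(1+\omega)}\|\nabla f\|^2 .
\end{equation*}

(b) Let $K\subset G_j$ be compact. For all large $R$ and all $f\in\Hs(X)$ supported in $K$,
\begin{equation*}
h_R[f]\geq\tfrac18\bigl\||x|^{-1}f\bigr\|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:clusters}(b), $H_0+U_z^R\geq\frac{\omega}{1+\omega}H_0$. On a small ball $B$ around $z$, the pairs not included in $U_z$ satisfy $|r_i-r_k|>\delta$ for some $\delta>0$. By (\ref{slice}) and (\ref{tail}) they contribute $o(1)\|\nabla f\|^2$ as $R\to\infty$, uniformly in $f$.

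(b) Write $x=\xi+y$ with $y\in\Sigma_j$ and $\xi\perp\Sigma_j$, and let $S$ consist of all particles except $j$. The potential $V_S^R$ depends only on $\xi$, so Lemma~\ref{lem:clusters}(a) gives $-\Delta_\xi+V_S^R\geq0$. The remaining pairs contain $j$ and satisfy $|r_i-r_j|>\delta$ on $K$ for some $\delta>0$. For these pairs we may take $Y=\Sigma_j$ in (\ref{slice}), so by (\ref{tail}) they contribute $o(1)\|\nabla_yf\|^2$. For large $R$, Hardy's inequality in $y$ and $|y|\leq|x|$ now give
\begin{equation*}
h_R[f]\geq\tfrac12\|\nabla_yf\|^2\geq\tfrac18\bigl\||y|^{-1}f\bigr\|^2\geq\tfrac18\bigl\||x|^{-1}f\bigr\|^2 .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:criterion} it is enough to prove (\ref{shell}) for large $R$. Suppose that it fails along a sequence $R\to\infty$; all limits in $R$ refer to this sequence. After a dilation, this means that the form
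\begin{equation}\label{q}
q_R[f]:=h_R[f]-\tfrac19\bigl\||x|^{-1}f\bigr\|^2\qquad(f\in\Hs_0(\Omega))
\end{equation}
takes negative values. By Rellich's theorem it has a lowest eigenvalue $E_R<0$ and a normalized eigenfunction $u_R$. We may take $u_R\geq0$, since $q_R[|f|]\leq q_R[f]$. Passing to a subsequence, we assume that $u_R\to u\geq0$ weakly in $L^2$. The eigenvalue equation and (\ref{ims}) give, for real $\chi\in C_0^\infty(X)$,
\begin{equation}\label{key}
h_R[\chi u_R]\leq\tfrac19\bigl\||x|^{-1}\chi u_R\bigr\|^2+\|u_R\nabla\chi\|^2 .
\end{equation}
We show in three steps that $\|u_R\|\to0$, which is impossible.

\emph{Step 1: compactness away from $\Sigma$.}
For fixed $\chi$ the right side of (\ref{key}) is bounded in $R$, because $|x|>1$ on $\Omega$. If $\chi$ is supported in one of the balls of Lemma~\ref{lem:local}(a), it follows that $\chi u_R$ is bounded in $\Hs$. By a finite partition of unity, $\zeta u_R$ is bounded in $\Hs$ for every $\zeta\in C^\infty(X)$ that vanishes near $\Sigma\cap\overline\Omega$. Rellich's theorem now shows that $u_R\to u$ in $L^2(K)$ for every compact $K\subset X\setminus\Sigma$.

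\emph{Step 2: $u=0$.}
Put $\nu:=(3N-5)/2$ and $\phi:=|x|^{-\nu}s$. On $\overline\Omega$ the function $\phi$ is smooth. It is positive in $\Omega$ and vanishes on $\partial\Omega$. For a radial function in dimension $2\nu+2=3N-3$ one has $\Delta\bigl(|x|^{-\nu}g(\log|x|)\bigr)=|x|^{-\nu-2}(g''-\nu^2g)(\log|x|)$. Hence
\begin{equation*}
-\Delta\phi=\bigl(\nu^2+\tfrac19\bigr)|x|^{-2}\phi\quad\text{in }\Omega .
\end{equation*}
Let $\zeta\geq0$ be as in Step 1. We test the eigenvalue equation with $\zeta\phi\in\Hs_0(\Omega)$ and move the derivative off $u_R$. There is no boundary term, since $u_R\in\Hs_0(\Omega)$. The result is
\begin{equation}\label{test}
\int_\Omega\bigl(\nu^2|x|^{-2}-E_R\bigr)\zeta\phi u_R\,dx
=\int_\Omega(2\nabla\zeta\cdot\nabla\phi+\phi\Delta\zeta)u_R\,dx-\int_\Omega V^R\zeta\phi u_R\,dx .
\end{equation}
The modulus of the last integral is at most
\begin{equation*}
\|\phi\|_\infty\Bigl(\int_\Omega|V^R|\,dx\Bigr)^{1/2}\Bigl(\int_\Omega|V^R|\,|\zeta u_R|^2\,dx\Bigr)^{1/2}.
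\end{equation*}
This tends to zero by (\ref{L1}), because the last factor is bounded by (\ref{slice}), (\ref{tail}) and Step~1. On the left of (\ref{test}) we drop the non--negative term containing $-E_R$. Letting $R\to\infty$ we obtain
\begin{equation}\label{limit}
\nu^2\int_\Omega|x|^{-2}\zeta\phi u\,dx\leq\int_\Omega(2\nabla\zeta\cdot\nabla\phi+\phi\Delta\zeta)u\,dx .
\end{equation}

Fix a smooth $\theta:\R\to[0,1]$ with $\theta(t)=0$ for $t\leq1$ and $\theta(t)=1$ for $t\geq2$. For $0<\epsilon<1$ take
\begin{equation*}
\zeta(x)=\prod_{j=1}^N\theta\bigl(\epsilon^{-1}\operatorname{dist}(x,\Sigma_j)\bigr).
\end{equation*}
The first and second derivatives of $\zeta$ are $O(\epsilon^{-2})$. In $\Omega$ they vanish outside the set $T_\epsilon:=\{x\in\Omega\mid\operatorname{dist}(x,\Sigma)\leq2\epsilon\}$. Each $\Sigma_j$ has codimension $3N-6$, so the volume of $T_\epsilon$ is $O(\epsilon^{3N-6})$. By the Cauchy--Schwarz inequality the right side of (\ref{limit}) is at most
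\begin{equation}\label{codim}
C\,\epsilon^{(3N-6)/2-2}\,\|u\|_{L^2(T_\epsilon)} ,
\end{equation}
which tends to zero with $\epsilon$ because $N\geq4$. Since $\zeta\to1$ almost everywhere, we get $\int_\Omega|x|^{-2}\phi u\,dx\leq0$. As $\phi>0$ and $u\geq0$ in $\Omega$, it follows that $u=0$. By Step~1,
\begin{equation}\label{away}
\|u_R\|_{L^2(K)}\to0\quad\text{for every compact }K\subset X\setminus\Sigma .
\end{equation}

\emph{Step 3: no concentration on $\Sigma$.}
For each $j$ choose a real $\eta_j\in C_0^\infty(G_j)$ equal to $1$ on an open set $O_j\supset\Sigma_j\cap\overline\Omega$. Since $G_j\cap\Sigma\subset\Sigma_j$, the compact set $\overline\Omega\cap\supp\nabla\eta_j$ does not meet $\Sigma$. Lemma~\ref{lem:local}(b), (\ref{key}) and (\ref{away}) give
\begin{equation*}
\bigl(\tfrac18-\tfrac19\bigr)\bigl\||x|^{-1}\eta_ju_R\bigr\|^2\leq\|u_R\nabla\eta_j\|^2\to0 .
\end{equation*}
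Hence $u_R\to0$ in $L^2(O_j)$ for every $j$. The remaining set $\overline\Omega\setminus\bigcup_jO_j$ is compact and does not meet $\Sigma$, so (\ref{away}) applies to it. Thus $\|u_R\|\to0$, contrary to $\|u_R\|=1$.
\end{proof}

The hypothesis $N\geq4$ was used only in (\ref{codim}). For $N=3$ the exponent there is $-\frac12$, and Step 2 fails. In that case $\Sigma_j$ has codimension three, and the harmonic function $1/\operatorname{dist}(x,\Sigma_j)$ is locally square integrable. This is the singularity left behind by a two--body resonance, and it leaves room for the Efimov effect.

\begin{remark}
The proof applies to particles in $\R^d$, $d\geq3$, with $v_{ik}\in L^{d/2}(\R^d)$. The subspaces $Y$ and $\Sigma_j$ then have dimension $d$, Hardy's constant is $(d-2)^2/4\geq\frac14$, and $2\nu=d(N-1)-2$. The exponent in (\ref{codim}) becomes $d(N-2)/2-2$. It suffices that this be non--negative, because $\|u\|_{L^2(T_\epsilon)}\to0$. So Theorem~\ref{th:main} holds for all $N\geq3$ and $d\geq3$ except $N=d=3$; compare \cite{bb,bbv}. The argument does not cover $d\leq2$, where Hardy's inequality is not available in Lemma~\ref{lem:local}(b). For $d=2$, four particles with three--body forces can in fact have infinitely many bound states \cite{rs}.
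\end{remark}

\appendix
\section{Systems at Critical Coupling}

Theorem~\ref{th:variant} follows from Theorem~\ref{th:main} and the next statement, which is due to Gridnev \cite{gridnev2} for potentials in $L^1\cap L^2$. The second half of its proof uses Agmon's method \cite{agmon} in the way of \cite{bbv}.

\begin{theorem}\label{th:critical}
Let $N\geq3$. Suppose that the system (\ref{H}) is at critical coupling and that no proper subsystem is. Then zero is an eigenvalue of $H$.
\end{theorem}

\begin{proof}
Let $h^\lambda$ be the form of $H_0+\lambda V$. By Lemma~\ref{lem:clusters}(a) and the hypothesis, there are $\lambda_0\in(1,\frac32)$ and $\omega>0$ such that $H_0+(1+\omega)\lambda_0V_S\geq0$ for every proper subsystem $S$. Summing over clusters as before gives $H_0+(1+\omega)\lambda_0U_z\geq0$ for every $z\neq0$. So the conclusion of Lemma~\ref{lem:local}(a) holds for the potential $\lambda_0V$ at every point of $\overline\Omega$. We claim that for large $R$
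\begin{equation}\label{shell3}
h^{\lambda_0}[f]\geq\bigl(3+\tfrac19\bigr)\bigl\||x|^{-1}f\bigr\|^2\qquad(f\in\Hs_0(R\Omega)).
\end{equation}
If not, define $u_R$ and $u$ as in Sec.~\ref{sec:proof}, with $\lambda_0V$ in place of $V$ and $3+\frac19$ in place of $\frac19$ in (\ref{q}) and (\ref{key}). Step~1 now allows $\zeta=1$, so $\|u\|=1$. In (\ref{test}) and (\ref{limit}) the factor $\nu^2$ becomes $\nu^2-3\geq1$. With $\zeta=1$, (\ref{limit}) gives $u=0$, a contradiction.

For $1<\lambda\leq\lambda_0$ we have $h^\lambda\geq(\lambda/\lambda_0)h^{\lambda_0}$ and $\frac23<\lambda/\lambda_0\leq1$. Inserting (\ref{shell3}) into (\ref{sum}) for $h^{\lambda_0}$, we find $L$ and $C$, independent of $\lambda$, such that
\begin{equation}\label{hardyinf}
h^\lambda[f]\geq2\int_{|x|>L}|x|^{-2}|f|^2\,dx-C\int_{|x|\leq L}|f|^2\,dx\qquad(f\in\Hs(X)).
\end{equation}
The form $h^\lambda$ satisfies (\ref{shell}) and, by criticality, takes negative values. By Theorem~\ref{th:criterion} it has an eigenvalue $E_\lambda<0$ with a normalized eigenfunction $\psi_\lambda$. Put $p_\lambda:=\int_{|x|\leq L}|\psi_\lambda|^2dx$. For $\chi=\min(|x|,T)$, identity (\ref{ims}) gives $h^\lambda[\chi\psi_\lambda]\leq1$. Using (\ref{hardyinf}) and letting $T\to\infty$ we get
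\begin{equation*}
2(1-p_\lambda)-CL^2p_\lambda\leq1,\quad\text{that is,}\quad p_\lambda\geq(2+CL^2)^{-1}.
\end{equation*}
The $\psi_\lambda$ are bounded in $\Hs$, because $h^\lambda[\psi_\lambda]<0$. Since $H\geq0$, we also have $0>E_\lambda\geq(\lambda-1)\int V|\psi_\lambda|^2dx\to0$ as $\lambda\to1$. Any weak limit point $\psi$ in $\Hs$ therefore satisfies $H\psi=0$. By Rellich's theorem and the bound on $p_\lambda$, it is non--zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:variant}]
All proper subsystems have non--negative Hamiltonians by Lemma~\ref{lem:clusters}(a). Suppose that some subsystem of at most $N-2$ particles is at critical coupling, and take a smallest one. It has at least three particles, so by Theorem~\ref{th:critical} it has the eigenvalue zero, contrary to the hypothesis. Hence no such subsystem is at critical coupling. Then R1 holds and Theorem~\ref{th:main} applies.
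\end{proof}

\begin{thebibliography}{99}
\bibitem{efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{yafaev} D. R. Yafaev, Math. USSR-Sb. \textbf{23}, 535 (1974).
\bibitem{amado} R. D. Amado and F. C. Greenwood, Phys. Rev. D \textbf{7}, 2517 (1973).
\bibitem{gridnev} D. K. Gridnev, \emph{Why there is no Efimov effect for four bosons and related results on the finiteness of the discrete spectrum}, J. Math. Phys. \textbf{54}, 042105 (2013); arXiv:1210.5147.
\bibitem{bbv} S. Barth, A. Bitter and S. Vugalter, \emph{Decay properties of zero-energy resonances of multi-particle Schr\"odinger operators and why the Efimov effect does not exist for systems of $N\geq4$ particles}, arXiv:1910.04139.
\bibitem{vz} S. A. Vugal'ter and G. M. Zhislin, \emph{The symmetry and Efimov's effect in systems of three-quantum particles}, Commun. Math. Phys. \textbf{87}, 89 (1982).
\bibitem{zhislin} G. M. Zhislin, Theor. Math. Phys. \textbf{21}, 971 (1974).
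\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{svendsen} E. C. Svendsen, \emph{The effect of submanifolds upon essential self-adjointness and deficiency indices}, J. Math. Anal. Appl. \textbf{80}, 551 (1981).
\bibitem{gh} M. Griesemer and M. Hofacker, \emph{On the weakness of short-range interactions in Fermi gases}, Lett. Math. Phys. \textbf{113} (2023).
\bibitem{nt} Y. Nishida and S. Tan, \emph{Liberating Efimov physics from three dimensions}, Few-Body Syst. \textbf{51}, 191 (2011); arXiv:1104.2387.
\bibitem{ll} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed. (AMS, Providence, 2001).
\bibitem{gridnev2} D. K. Gridnev, \emph{Zero energy bound states in many-particle systems}, J. Phys. A \textbf{45}, 395302 (2012); arXiv:1112.0112.
\bibitem{bb} S. Barth and A. Bitter, J. Math. Phys. \textbf{60}, 113504 (2019); arXiv:1904.12713.
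\bibitem{rs} J. Rau and M. R. Schulz, \emph{On the Efimov effect for four particles in dimension two}, arXiv:2602.05942.
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\end{thebibliography}

\end{document}
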